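\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ext}{\mathsf{ext}}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\cocone}{\mathsf{cocone}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\ct}{\mathbin{\bullet}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\blank}{{-}}

\title{\textbf{Localizing at Maps between Compact Types\\ by Gluing Twice}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

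Several basic operations of synthetic homotopy theory, among them the
$n$-truncations and localization away from a prime, are localizations at a
family of maps $F:\prod_{i:I}P_i\to Q_i$. Rijke, Shulman and Spitters
\cite[Theorem 2.18]{RSS} construct such localizations with a recursive higher
inductive type. The final main theorem of Rijke's thesis \cite[\S7.2]{Rijke}
shows that pushouts suffice when the types $P_i$ and $Q_i$ are compact, i.e.\
when mapping out of them commutes with sequential colimits: in that case the
$F$-local types form a reflective subuniverse. This paper gives a simpler
proof of that theorem, which appears below as Theorem~\ref{thm:main}.

We work in Martin-L\"of type theory with function extensionality and a
universe $\UU$ that contains $\N$ and is closed under the usual type formers
and under homotopy pushouts. This is the setting of \cite{Rijke}, except that
we do not need univalence. All types, including index types, are in $\UU$, and
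$I$ need not be a set. We use only elementary facts about identity types and
equivalences, as in Chapters 2--4 of \cite{HoTT}.

A type $Y$ is $F$-local when every map $P_i\to Y$ has a contractible type of
extensions to $Q_i$. We move a type $X$ towards this condition by gluing
twice: first we adjoin an extension of every map $P_i\to X$, and then we
identify any two extensions of the same map. Repeating this gives a sequence
$X_0\to X_1\to\cdots$ for which the sequences $X_n^{Q_i}$ and $X_n^{P_i}$ are
interleaved. Interleaved sequences have the same cocones, and by compactness
this says that the colimit of the $X_n$ is $F$-local.

The plan of iterating a one-step construction $\omega$ times is that of
\cite{Rijke}, where it is traced to Dror Farjoun \cite[\S1.B]{Farjoun}. We
replace both technical parts of Rijke's argument. His single step is a pushout
along the pushout-product of $F_i$ with $X^{Q_i}\to X^{P_i}$, as in Kelly's
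construction \cite{Kelly}, \cite[Theorem 2.3.4]{AS}, and its cocones have to
be translated into coherent diagonal fillers. Here it becomes two ordinary
cell attachments, along maps that do not depend on $X$. To pass to the
colimit, he assembles the fillers into a natural transformation to a shifted
sequence, compares two composite transformations with shifts by filling prisms
of homotopies, and applies functoriality of colimits and the 6-for-2 property.
Here this becomes four contractions of singleton types. Apart from the
standard description of identifications in $\Sigma$-types, the only path
algebra left consists of the unit laws and the rule
$\ap_{k\circ m}\sim\ap_k\circ\ap_m$.

\subsection*{Overview per section}

In Section~\ref{sec:ext} we fix notation and record how extensions are
adjoined by a pushout.

In Section~\ref{sec:twice} we construct the single step. Enforcing uniqueness
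by gluing along codiagonals is a classical idea for ordinary categories
\cite{GU,Bousfield}, and codiagonals also appear in the higher inductive type
of \cite{RSS}. In higher categories one usually takes all iterated codiagonals
and appeals to Whitehead's theorem, see \cite[\S1.2]{AS}. Whitehead's theorem
is not available in type theory, and we need only the first codiagonal. The
construction can be seen as a version, for types of extensions, of van Doorn's
construction of the propositional truncation \cite{vanDoorn}.

In Section~\ref{sec:seq} we prove two facts about sequential colimits. That
interleaved sequences have the same colimit is folklore; statements of this
kind occur in \cite[\S7.2]{Rijke} and, with a proof by Whitehead's theorem, in
\cite[Lemma 2.2.7]{ABFJ}. Our point is that homotopy induction removes all the
coherence data from the statement. What remains is the familiar ``rolling
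rule'', by which $uv$ and $vu$ have the same fixed points. In particular we
use neither descent nor the commutation of sequential colimits with
$\Sigma$-types and identity types \cite{SvDR}.

In Section~\ref{sec:loc} we recall compact types and deduce the theorem.

\section{Extensions and $F$-equivalences}\label{sec:ext}

We write $gf$ for $g\circ f$, and $f^\ast$ for precomposition with $f$. For
homotopies we write $H\ct K$ for concatenation, $k\cdot H$ and $H\cdot f$ for
whiskering, and $\refl$ for the constant homotopy. For a fixed dependent
function $f$, the \emph{singleton types} $\sum_g f\sim g$ and $\sum_g g\sim f$
are contractible. So in a statement about a variable function $g$ and a
homotopy between $g$ and $f$, we may assume that $g\equiv f$ and that the
homotopy is $\refl$. This principle is called \textbf{homotopy induction}.

\begin{defn}
The type of \textbf{extensions} of $a:A\to Y$ along $u:A\to B$ is
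\[
\Ext_u(a)\defeq\sum_{b:B\to Y}a\sim bu.
\]
Any $b:B\to Y$ gives the \textbf{trivial extension}
$\triv(b)\defeq(b,\refl):\Ext_u(bu)$. A map $k:Y\to Z$ acts on extensions by
$k\cdot(b,\alpha)\defeq(kb,k\cdot\alpha):\Ext_u(ka)$.
\end{defn}

By function extensionality, $\Ext_u(a)$ is equivalent to the fiber of
$u^\ast:Y^B\to Y^A$ at $a$. Hence $u^\ast$ is an equivalence if and only if
all the types $\Ext_u(a)$ are contractible.

In this notation, the \textbf{pushout} of $u:A\to B$ along $a:A\to X$ consists
of a map $l:X\to X'$ and an extension $e:\Ext_u(la)$ such that, for every type
$Y$, the map
\begin{equation}\label{eq:pushout}
\rho:(X'\to Y)\to\sum_{k:X\to Y}\Ext_u(ka),
\qquad \rho(m)\defeq(ml,\,m\cdot e),
\end{equation}
is an equivalence.

From now on we fix a family of maps $F:\prod_{i:I}P_i\to Q_i$.

\begin{defn}
A type $Y$ is \textbf{$F$-local} if $F_i^\ast:Y^{Q_i}\to Y^{P_i}$ is an
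equivalence for each $i:I$. A map $u:A\to B$ is an \textbf{$F$-equivalence} if
$u^\ast:Y^B\to Y^A$ is an equivalence for each $F$-local $Y$. The subuniverse
of $F$-local types is \textbf{reflective} if every type $X$ comes with an
$F$-equivalence $\eta:X\to LX$ into an $F$-local type.
\end{defn}

Each $F_i$ is an $F$-equivalence, and the $F$-equivalences inherit the 3-for-2
property from the equivalences. Moreover, \emph{a pushout $l$ of an
$F$-equivalence $u$ is an $F$-equivalence}. Indeed, $l^\ast$ is the map $\rho$
of \eqref{eq:pushout} followed by the first projection, and the fibers
$\Ext_u(ka)$ of that projection are contractible when $Y$ is $F$-local.

\begin{lem}\label{lem:glue}
Let $u:\prod_{s:S}A_s\to B_s$ be a family of $F$-equivalences, and let $X$ be
a type. Then there is an $F$-equivalence $l:X\to X'$ together with an
extension in $\Ext_{u_s}(la)$ for every $s:S$ and $a:A_s\to X$.
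\end{lem}

\begin{proof}
Let $T\defeq\sum_{s:S}X^{A_s}$, and form the pushout
\[
\begin{tikzcd}[column sep=7em]
\sum_{(s,a):T}A_s \arrow[r,"{((s,a),x)\mapsto a(x)}"] \arrow[d]
  & X \arrow[d,"l"] \\
\sum_{(s,a):T}B_s \arrow[r] & X',
\end{tikzcd}
\]
where the left map is induced by the $u_s$. Up to currying, precomposition
with the left map is a product of maps $u_s^\ast$. So the left map is an
$F$-equivalence, and therefore $l$ is one. Restricting the bottom map and the
homotopy of the square to the index $(s,a)$ gives the extension of $la$.
\end{proof}

\section{Gluing twice}\label{sec:twice}

We now apply Lemma~\ref{lem:glue} first to $F$ and then to its codiagonals.
The result is a choice of extensions that agrees with every extension that was
already present in $X$. Such a choice is a repackaging of the quasi $F$-local
extensions of \cite{Rijke}.

\begin{prp}\label{prp:step}
For every type $X$ there is an $F$-equivalence $l:X\to X^+$ equipped, for each
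$i:I$, with
\[
c_i:\prod_{p:P_i\to X}\Ext_{F_i}(lp)
\qquad\text{and identifications}\qquad
c_i(qF_i)=\triv(lq)\quad\text{for all }q:Q_i\to X.
\]
\end{prp}

\begin{proof}
Lemma~\ref{lem:glue}, applied to $F$, gives an $F$-equivalence $l_1:X\to X'$
and extensions $e_i(p):\Ext_{F_i}(l_1p)$ for all $p:P_i\to X$.

Let $\inl:Q_i\to D_i$ be the pushout of $F_i$ along itself. In this case
\eqref{eq:pushout} is an equivalence
\[
\rho:(D_i\to Y)\to\sum_{q:Q_i\to Y}\Ext_{F_i}(qF_i).
\]
A map $k:Y\to Z$ acts on such pairs by $k\cdot(q,e)\defeq(kq,k\cdot e)$, and
$\rho(km)=k\cdot\rho(m)$ because $\ap_{km}\sim\ap_k\circ\ap_m$. The
\emph{codiagonal} $\nabla_i:D_i\to Q_i$ is the map with
$\rho(\nabla_i)=(\id,\triv(\id))$. It is a retraction of the $F$-equivalence
$\inl$, so it is an $F$-equivalence by the 3-for-2 property. Let
$l_2:X'\to X^+$ be the result of applying Lemma~\ref{lem:glue} to the family
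$\nabla$ and the type $X'$, and put
\[
l\defeq l_2l_1,\qquad c_i(p)\defeq l_2\cdot e_i(p).
\]

The map $l$ is a composite of $F$-equivalences. Given $q:Q_i\to X$, let
$d:D_i\to X'$ be the map with $\rho(d)=(l_1q,e_i(qF_i))$. The second gluing
provides $k:Q_i\to X^+$ with $l_2d=k\nabla_i$, and therefore
\[
(lq,c_i(qF_i))
= l_2\cdot\rho(d)
= \rho(l_2d)
= \rho(k\nabla_i)
= k\cdot\rho(\nabla_i)
= (k,\triv(k)).
\]
Consider the family $(q',e)\mapsto(e=\triv(q'))$. It is inhabited at the last
pair by reflexivity. By transport it is inhabited at the first pair, which is
the claim.
\end{proof}

\begin{eg}
For the map $\mathbf{0}\to\mathbf{1}$, an extension is a point and the local
types are the contractible ones. The first gluing turns $X$ into
$X+\mathbf{1}$, and repeating it alone would produce $X+\N$. The second
gluing, along $\mathbf{2}\to\mathbf{1}$, joins any two points by a path. It is
the one-step truncation of \cite{vanDoorn}.
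\end{eg}

\section{Sequential colimits}\label{sec:seq}

The two results of this section will give, respectively, the universal
property and the locality of $LX$. Both are proved by computing with cocones.

\begin{defn}
A \textbf{type sequence} $(A,f)$ consists of types $A_n$ and maps
$f_n:A_n\to A_{n+1}$ for $n:\N$. Its type of \textbf{cocones} with vertex $Z$
is
\[
\cocone(A,Z)\defeq\sum_{z:\prod_n A_n\to Z}\ \prod_n z_n\sim z_{n+1}f_n.
\]
Maps act on cocones by $k\cdot(z,\zeta)\defeq(kz_n,\,k\cdot\zeta_n)_n$. A
cocone $\kappa$ with vertex $A_\infty$ is \textbf{colimiting} if
$k\mapsto k\cdot\kappa$ is an equivalence $(A_\infty\to Z)\to\cocone(A,Z)$ for
every $Z$.
\end{defn}

Every type sequence has a colimiting cocone: take the coequalizer of the
identity and $(n,a)\mapsto(n+1,f_n(a))$ on $\sum_nA_n$, which is a pushout.

\begin{lem}\label{lem:composite}
If each $f_n$ is an $F$-equivalence, then so is the map $A_0\to A_\infty$ of
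the colimiting cocone.
\end{lem}

\begin{proof}
Let $Y$ be $F$-local, so that $\Ext_{f_n}(y)$ is contractible for all
$y:A_n\to Y$. We must show that $(z,\zeta)\mapsto z_0$ is an equivalence
$\cocone(A,Y)\to Y^{A_0}$. It has a section: starting from $z_0$, recursively
let $(z_{n+1},\zeta_n)$ be the center of $\Ext_{f_n}(z_n)$.

To see that this section is an inverse, it suffices to identify any two
cocones $(z,\zeta)$ and $(z',\zeta')$ for which there is a homotopy
$\theta_0:z_0\sim z_0'$. Such an identification amounts to homotopies
\[
\theta_n:z_n\sim z_n'
\qquad\text{and}\qquad
\Theta_n:\zeta_n\ct(\theta_{n+1}\cdot f_n)\sim\theta_n\ct\zeta_n'.
\]
Given $\theta_n$, the pair $(\theta_{n+1},\Theta_n)$ amounts to an
identification $(z_{n+1},\zeta_n)=(z_{n+1}',\theta_n\ct\zeta_n')$ in the
contractible type $\Ext_{f_n}(z_n)$. So all these homotopies are obtained by
recursion.
\end{proof}

\begin{defn}
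A \textbf{natural transformation} from $(A,f)$ to $(B,g)$ consists of maps
$h_n:A_n\to B_n$ and homotopies $H_n:g_nh_n\sim h_{n+1}f_n$. It induces the
map $h^\ast:\cocone(B,Z)\to\cocone(A,Z)$ given by
\[
h^\ast(z,\zeta)\defeq
\bigl(z_nh_n,\ (\zeta_n\cdot h_n)\ct(z_{n+1}\cdot H_n)\bigr)_n.
\]
\end{defn}

\begin{prp}\label{prp:interleave}
Let $(h,H)$ be a natural transformation from $(A,f)$ to $(B,g)$. Suppose that
for each $n$ we are given
\[
c_n:\prod_{b:B_n}\ \sum_{a':A_{n+1}}g_n(b)=h_{n+1}(a')
\]
and identifications $c_n(h_n(a))=(f_n(a),H_n(a))$ for all $a:A_n$. Then
$h^\ast:\cocone(B,Z)\to\cocone(A,Z)$ is an equivalence for every $Z$.
\end{prp}

\begin{proof}
To give $c_n$ is to give its components $j_n:B_n\to A_{n+1}$ and
$K_n:g_n\sim h_{n+1}j_n$. We fix the types and the maps $h_n$ and $j_n$, and
regard the other data as variables. To give $(f,H)$ is to give the function
$(n,a)\mapsto(f_n(a),H_n(a))$, and the assumed identifications form a homotopy
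between this function and $(n,a)\mapsto(j_n(h_n(a)),K_n(h_n(a)))$. By homotopy
induction we may therefore assume $f_n\equiv j_nh_n$ and
$H_n\equiv K_n\cdot h_n$. The remaining variables are $g$ and $K$, so by a
second homotopy induction we may assume $g_n\equiv h_{n+1}j_n$ and
$K_n\equiv\refl$. Then $H_n\equiv\refl$ as well, and the two sequences consist
of the even and the odd terms of
\[
A_0\xrightarrow{h_0}B_0\xrightarrow{j_0}A_1\xrightarrow{h_1}B_1
\xrightarrow{j_1}A_2\longrightarrow\cdots.
\]

Let $M$ be the type of quadruples $(w,z,\alpha,\beta)$ of families
\[
w_n:A_n\to Z,\qquad z_n:B_n\to Z,\qquad
\alpha_n:w_n\sim z_nh_n,\qquad \beta_n:z_n\sim w_{n+1}j_n.
\]
For fixed $z$ the pairs $(w,\alpha)$ form a singleton type, and for fixed $w$
the pairs $(z,\beta)$ form a singleton type. Hence the maps
\begin{align*}
\varphi&:\cocone(B,Z)\to M,
  & \varphi(z,\beta)&\defeq(z_nh_n,\ z_n,\ \refl,\ \beta_n)_n,\\
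\psi&:\cocone(A,Z)\to M,
  & \psi(w,\alpha)&\defeq(w_n,\ w_{n+1}j_n,\ \alpha_n,\ \refl)_n
\end{align*}
are equivalences. Define $\pi:M\to\cocone(A,Z)$ by
$\pi(w,z,\alpha,\beta)\defeq(w_n,\ \alpha_n\ct(\beta_n\cdot h_n))_n$. The unit
laws give $\pi\psi\sim\id$ and $\pi\varphi\sim h^\ast$. By the first homotopy
$\pi$ is an equivalence, and then by the second so is $h^\ast$.
\end{proof}

\section{Compact types and localization}\label{sec:loc}

Let $(X,l)$ be a type sequence with colimiting cocone $\kappa\equiv(\iota,\gamma)$
and colimit $X_\infty$. We read $\gamma_n$ as an identification
$\iota_n=\iota_{n+1}l_n$ of functions. For any type $P$, the types $X_n^P$ and
the maps $l_n\circ\blank$ form a type sequence $X^P$. It has a cocone
$\kappa^P$ with vertex $X_\infty^P$, given by the maps $p\mapsto\iota_np$ and
the homotopies $p\mapsto\ap_{\blank\circ p}(\gamma_n)$.

\begin{defn}[{\cite[\S7.1]{Rijke}}]
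A type $P$ is \textbf{compact} if for every type sequence $(X,l)$ the map
$\operatorname{colim}_n X_n^P\to X_\infty^P$ induced by $\kappa^P$ is an
equivalence; in other words, if $\kappa^P$ is always colimiting.
\end{defn}

\begin{thm}\label{thm:main}
Let $F:\prod_{i:I}P_i\to Q_i$ be a family of maps in which all $P_i$ and $Q_i$
are compact. Then the $F$-local types form a reflective subuniverse.
\end{thm}

\begin{proof}
Given a type $X$, put $X_0\defeq X$ and $X_{n+1}\defeq X_n^+$, with the
$F$-equivalences $l_n:X_n\to X_{n+1}$ of Proposition~\ref{prp:step}. Let
$LX\defeq X_\infty$ and $\eta\defeq\iota_0$. By Lemma~\ref{lem:composite} the
map $\eta$ is an $F$-equivalence, so it remains to show that $X_\infty$ is
$F$-local.

Fix $i:I$, and write $P$ and $Q$ for $P_i$ and $Q_i$. Let
$h_n:X_n^Q\to X_n^P$ and $h_\infty:X_\infty^Q\to X_\infty^P$ be precomposition
with $F_i$. The maps $h_n$ form a natural transformation from $X^Q$ to $X^P$
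with $H_n\defeq\refl$. Function extensionality gives equivalences
\[
\Bigl(\sum_{q':X_{n+1}^Q}l_np=h_{n+1}(q')\Bigr)\simeq\Ext_{F_i}(l_np),
\]
which send $(l_nq,\refl)$ to $\triv(l_nq)$ when $p\equiv qF_i$. Under these
equivalences, the conclusion of Proposition~\ref{prp:step} for $X_n$ is the
hypothesis of Proposition~\ref{prp:interleave}. So for every type $Z$, the
bottom map in the square
\[
\begin{tikzcd}[column sep=large]
(X_\infty^P\to Z) \arrow[r,"\blank\circ h_\infty"]
  \arrow[d,swap,"k\mapsto k\cdot\kappa^P"]
  & (X_\infty^Q\to Z) \arrow[d,"k\mapsto k\cdot\kappa^Q"] \\
\cocone(X^P,Z) \arrow[r,swap,"h^\ast"] & \cocone(X^Q,Z)
\end{tikzcd}
\]
is an equivalence. The vertical maps are equivalences because $P$ and $Q$ are
compact. The square commutes: by the composition rule for $\ap$ and a unit
law, both routes send $k$ to the cocone with maps $q\mapsto k(\iota_nqF_i)$
and homotopies $q\mapsto\ap_{m\mapsto k(mqF_i)}(\gamma_n)$.

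Thus precomposition with $h_\infty$ is an equivalence for every $Z$. Taking
$Z\defeq X_\infty^Q$ gives a map $r$ with $rh_\infty=\id$. Then
$h_\infty rh_\infty=h_\infty$, and taking $Z\defeq X_\infty^P$ gives
$h_\infty r=\id$. We conclude that $h_\infty$ is an equivalence, so $X_\infty$
is $F$-local.
\end{proof}

As in \cite{Rijke}, the theorem also produces modalities, i.e.\ reflective
subuniverses that are closed under $\Sigma$. Given a family $N:I\to\UU$, a
type is \textbf{$N$-null} if it is local for the maps $N_i\to\mathbf{1}$.

\begin{cor}
If each $N_i$ is compact, then the $N$-null types form a modality.
\end{cor}

\begin{proof}
The unit type is compact, since evaluation identifies the sequence
$X^{\mathbf{1}}$ and its cocone with $X$ and $\kappa$. So the $N$-null types
are reflective by Theorem~\ref{thm:main}. For closure under $\Sigma$ we argue
as in \cite{RSS}. If $X$ and all $Y(x)$ are $N$-null, then the inclusion of
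the constant maps is the composite of the equivalences
\[
\sum_{x:X}Y(x)\ \simeq\ \sum_{x:X}Y(x)^{N_i}\ \simeq\
\sum_{g:N_i\to X}\ \prod_{t:N_i}Y(g(t))\ \simeq\
\Bigl(\sum_{x:X}Y(x)\Bigr)^{N_i}.\qedhere
\]
\end{proof}

\end{document}
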